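# Which varieties are tropically unirational?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma and Frenk asked whether every unirational subvariety of a torus is tropically unirational. We show that the answer is no, over every algebraically closed valued field and in every dimension at least two. We strengthen their local parameterisation theorem to a global one, valid in all characteristics, whose exceptional set has the smallest possible dimension. We also give a valuative criterion for tropical unirationality. In residue characteristic zero it is exact for all surfaces, and for rational threefolds over trivially valued fields. Finally, we decide the question for all Grassmannians except two, up to duality.

## 1. Introduction

Let $K$ be an algebraically closed field with a possibly trivial valuation $v:K^*\to\mathbb R$, value group $\Gamma$ and residue field $k$. Let $X$ be an irreducible closed subvariety of dimension $d\ge1$ of the torus $T^n$, with coordinates $x=(x_1,\dots,x_n)$.

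For $\tau\in\mathbb R^p$, the *monomial valuation* $v_\tau$ on $K(t_1,\dots,t_p)$ is given by
$$v_\tau\Big(\sum c_bt^b\Big)=\min_b\,(v(c_b)+b\cdot\tau).$$
A rational map $\varphi:T^p\dashrightarrow X$ has tropicalisation $\operatorname{Trop}(\varphi):\tau\mapsto v_\tau(\varphi)$. Its image $I(\varphi)$ lies in $\operatorname{Trop}X$. If the two are equal, $\varphi$ is *tropically surjective*, and is then necessarily dominant. If such a $\varphi$ exists, $X$ is *tropically unirational*. The *rank* of a point $\xi$ is the dimension of the $\mathbb Q$-span of its coordinates modulo $\Gamma$.

### Previously known results

The best results I know are those of Draisma and Frenk [DF]; see also [F, Chapter 2].

- Linear spaces (via Yu–Yuster), rational curves (Speyer), $A$-discriminants, the cones over $\mathrm{Gr}(2,N)$, and the varieties of rank-two matrices and of singular square matrices are tropically unirational. So are varieties with enough birational toric projections.
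- Tropical unirationality passes to closures of images under torus homomorphisms and translations.
- Their main theorem [DF, §5] assumes $\operatorname{char}K=0$. For dominant $\varphi:T^m\dashrightarrow X$ and $\xi\in\operatorname{Trop}X$ of rank $e$, it gives $\alpha:T^e\dashrightarrow T^m$ such that $\operatorname{Trop}(\varphi\circ\alpha)$ is injective and affine on some open set whose image contains $\xi$. Consequently, one reparameterisation covers some full-dimensional piece of each maximal cell.

They leave two questions open. Is every unirational variety tropically unirational? Does every dominant $\varphi$ have a tropically surjective reparameterisation $\varphi\circ\alpha$?

### New results

Both questions have negative answers. Put $f=y^2-x^3+x$ if $\operatorname{char}k\ne2$, and $f=y^2+y-x^3$ if $\operatorname{char}k=2$.

**Theorem A.**

1. The smooth rational surface $X_0=\{z=f(x,y)\}\subset T^3$ is not tropically unirational. For every $c>0$, no finite union of sets $I(\varphi)$ contains a neighbourhood of $(0,0,c)$ in $\operatorname{Trop}X_0$.
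2. The dominant map $(x,f(x,y)):T^2\dashrightarrow T^2$ has no tropically surjective reparameterisation, although its target is tropically unirational.
3. Every variety of dimension at least two has a dense open subset with a closed torus embedding that is not tropically unirational.

Next fix a dominant $\varphi:T^m\dashrightarrow X$. An *$e$-dimensional chart* is a set $A(Q)$, where $Q\subset\mathbb R^e$ is an open polyhedron and $A:\mathbb R^e\to\mathbb R^n$ is injective and affine, with the following property. For **every** compact $C\subset Q$ there is $\alpha:T^e\dashrightarrow T^m$ with $\operatorname{Trop}(\varphi\circ\alpha)=A$ on $C$.

**Theorem B.** In any characteristic:

1. Every point of $\operatorname{Trop}X$ of rank $e$ lies in an $e$-dimensional chart, and finitely many charts cover $\operatorname{Trop}X$.
2. There is a closed polyhedral set $S$ of dimension at most $d-1$ such that every compact subset of $\operatorname{Trop}X\setminus S$ lies in $I(\varphi\circ\alpha)$ for a single $\alpha:T^{d+1}\dashrightarrow T^m$.

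This contains the main theorem of [DF]. By Theorem A(1), the bound $d-1$ cannot be lowered for $X_0\times T^{d-2}$.

To state the criterion, let $L/K$ be a function field of transcendence degree $d$. Call a Krull valuation $w$ on $L$ extending $v$ *full* if $wL/\Gamma$ has rational rank $d$. Each convex subgroup $H\subset wL$ gives a coarsening $w_H$ with values in $wL/H$. Call its residue extension $L_H/K_H$ a *stratum* of $w$. Here $K_H$ is $K$ or $k$, and $L/K$ is itself a stratum.

A function field is *retract rational* if it has an affine model that is a retract of an open subset of affine space [Sa]. Rational fields are retract rational.

**Theorem C.** Consider the points $w(x)$, for valuations $w$ on $K(X)$ extending $v$, that have rank $d$.

1. If $X$ is tropically unirational, each such point is attained by a full valuation whose strata are all unirational.
2. If each such point is attained by a full valuation whose strata are all retract rational, then $X$ is tropically unirational.
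3. The condition in (1) is necessary and sufficient in each of these cases:
   - $d\le2$ and $\operatorname{char}k=0$;
   - $v$ is trivial and $X$ is a rational surface;
   - $v$ is trivial, $\operatorname{char}K=0$ and $X$ is a rational threefold.

For trivial $v$, Corollary 6 restates this in terms of a normal crossings compactification. Corollary 4 shows that $d+1$ parameters always suffice for a tropically unirational variety.

Let $G(r,N)$ be the part of the affine cone over $\mathrm{Gr}(r,N)$ where all Plücker coordinates are nonzero.

**Theorem D.** Let $\operatorname{char}k=0$ and $2\le r\le N-2$. Then $G(r,N)$ is tropically unirational if $(r-2)(N-r-2)\le3$. It is not tropically unirational if $(r-2)(N-r-2)\ge5$.

I do not decide the cases $G(3,9)\cong G(6,9)$ and $G(4,8)$. Nor do I know whether the condition in Theorem C(1) is sufficient in all dimensions.

## 2. Tools

Valuations may have any rank, and extend $v$ unless stated otherwise. The letter $\Delta$ denotes a nonzero ordered $\mathbb Q$-vector space containing $\Gamma$. Our use of higher-rank valuations and compactness is in the spirit of [HL].

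A *polyhedral set* $S$ is a finite Boolean combination of conditions $b\cdot\xi\ge\gamma$, with $b\in\mathbb Z^n$ and $\gamma\in\Gamma$. The same conditions define $S(\Delta)\subset\Delta^n$. By quantifier elimination for ordered $\mathbb Q$-vector spaces, first-order statements about polyhedral sets transfer between $\mathbb R$ and $\Delta$.

In particular, $I(\varphi)$ is a closed polyhedral set with $I(\varphi)(\Delta)=\{v_\tau(\varphi):\tau\in\Delta^p\}$. By the Bieri–Groves theorem [MS], $\operatorname{Trop}X$ is a closed polyhedral set of pure dimension $d$. We use four standard facts.

**(F1) Compactness.** If a family of polyhedral sets covers $(\operatorname{Trop}X)(\Delta)$ for every $\Delta$, then finitely many members cover $\operatorname{Trop}X$. This is the compactness theorem of logic.

If the sets are closed, it suffices that they cover the points of rank $d$. Indeed, every other point lies in a polyhedral set of dimension less than $d$, so finitely many members cover a dense subset of $\operatorname{Trop}X$.

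**(F2) Lifting.** Let $\varphi:U\to X$ be a dominant morphism. Let $(\Omega,w)$ be an algebraically closed extension of $K$ with value group $\Delta$. Then
$$w(\varphi(U(\Omega)))=(\operatorname{Trop}X)(\Delta).$$
For $\Delta=\mathbb R$ this is the fundamental theorem of tropical geometry, together with Zariski density of the fibres [MS, P]. The general case follows because all such $\Omega$ are elementarily equivalent over $K$, by quantifier elimination for algebraically closed valued fields [vdD].

**(F3) Monomial valuations.** The residue field of $v_\tau$ is purely transcendental over $k$. Indeed, after a monomial change of variables and rescaling, $\tau=(0,\dots,0,\tau')$ with the entries of $\tau'$ independent modulo $\Gamma$. A coarsening of $v_\tau$ is again monomial, over $K$ with either $v$ or the trivial valuation. Its residue field is therefore purely transcendental over $k$ or $K$, respectively.

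**(F4) Elimination of ramification** ([K, Theorem 1.3]; see also [KK]). Let $(L,w)$ be a function field over an algebraically closed valued field $K$. Suppose equality holds in Abhyankar's inequality
$$\operatorname{trdeg}L/K\ \ge\ \dim_{\mathbb Q}(wL/wK)\otimes\mathbb Q+\operatorname{trdeg}\bar L/\bar K .$$
Then $wL/wK$ is free of finite rank and $\bar L/\bar K$ is finitely generated. Let $s$ lift a basis of $wL/wK$, and let $y$ lift a separating transcendence basis of $\bar L/\bar K$. Then the henselisations satisfy
$$[L^h:K(s,y)^h]=[\bar L:\bar K(\bar y)].$$

If $w$ is full, Abhyankar's inequality shows that each $w_H$ satisfies the hypothesis of (F4), and that the induced valuation on $L_H/K_H$ is full.

## 3. Counterexamples

**Lemma 1.** Let $c>0$, and let $x,y\in K(t_1,\dots,t_p)$ with $x\neq0$ and $z=f(x,y)\ne0$. Then $(-\varepsilon,c)\notin I(x,z)$ for all sufficiently small $\varepsilon>0$.

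*Proof.* Cover $\mathbb R^p$ by finitely many closed polyhedra on which $\operatorname{Trop}(x,z)$ is affine. If the lemma fails, the image of one of them contains $(-\varepsilon,c)$ for arbitrarily small $\varepsilon>0$. This image is closed, so it also contains $(0,c)$. Choose $\tau,\tau'$ in that polyhedron mapping to $(0,c)$ and to some $(-\varepsilon,c)$. Then $v_\sigma(x)<0$ for all $\sigma$ in the segment $(\tau,\tau']$.

We have $v_\tau(x)=0$ and $v_\tau(z)>0$. Since $f$ is monic in $y$, also $v_\tau(y)\ge0$. The residues satisfy $\bar f(\bar x,\bar y)=0$, which defines an elliptic curve over $k$. By (F3) and Lüroth's theorem, $\bar x\in k^*$.

Hence $v_\tau(x-a)>0$ for some $a\in K$ with $v(a)=0$. By continuity, $v_\sigma(x-a)>0$ for $\sigma$ near $\tau$. So $v_\sigma(x)=0$ near $\tau$, a contradiction. ∎

*Proof of Theorem A(1) and (2).* For all $\varepsilon,c>0$, the point $(-2\varepsilon,-3\varepsilon,c)$ lies in $\operatorname{Trop}X_0$, since $y^2$ and $x^3$ both have minimal weight in $z-f$. By Lemma 1, any finitely many sets $I(\varphi)$ miss this point for small $\varepsilon$. This proves (1). Statement (2) is immediate from Lemma 1. ∎

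The obstruction has a general form.

**Proposition 2.** Let $X$ be tropically unirational, with closure $\bar X\subset\mathbb A^n$. Let $J\subset\{1,\dots,n\}$ and suppose that
$$Z=\{a\in\bar X: a_i=0\iff i\in J\}$$
is nonempty. Then some component of $Z$ of maximal dimension is unirational.

*Proof.* Let $e=\dim Z$. Choose a valuation on $K(X)$, trivial on $K$, centred at the generic point of an $e$-dimensional component of $Z$. On its residue field, choose an extension of $v$ giving $e$ of the coordinates independent values modulo $\Gamma$.

The composite valuation gives a point $\xi\in(\operatorname{Trop}X)(\Delta)$ and a convex subgroup $H\supset\Gamma$ of $\Delta$. We have $\xi_i>H$ for $i\in J$. The point $(\xi_i)_{i\notin J}$ has entries in $H$ and rank $e$.

Write $\xi=v_\tau(\varphi)$, with $\varphi$ tropically surjective and $\tau\in\Delta^p$. The coarsening of $v_\tau$ by $H$ is trivial on $K$, and its residue field $F$ is purely transcendental over $K$. The residue of $\varphi$ is a point of $Z(F)$. Its nonzero coordinates have values $\xi_i$ for the induced valuation on $F$, so they generate a field of transcendence degree at least $e$. It is therefore the generic point of an $e$-dimensional component, which is unirational. ∎

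*Proof of Theorem A(3).* Take an affine open subset $V$. It contains an irrational irreducible curve $C$: pull back a plane elliptic curve under a Noether normalisation, and take a component dominating it. Embed $V$ in $\mathbb A^n$ using nonzero generators of $K[V]$ that include generators of the ideal of $C$. For $X=V\cap T^n$, one of the sets $Z$ is dense and open in $C$. Apply Proposition 2. ∎

## 4. Gluing with one extra parameter

Write $\varphi=(f_1/g_1,\dots,f_n/g_n)$ with polynomials $f_l,g_l$. Let $U\subset\mathbb A^m$ be the open set where none of them vanishes. The next lemma sharpens the Combination Lemma of [DF], in which the numbers of parameters add up.

**Lemma 3.** Let $p\geq1$ and $\alpha_1,\dots,\alpha_N:T^p\dashrightarrow U$. There is $\alpha:T^{p+1}\dashrightarrow U$ with $I(\varphi\circ\alpha)\supset\bigcup_iI(\varphi\circ\alpha_i)$.

*Proof.* Choose $c\in K^*$ with $v(c)>0$, or take $c=1$ if $v$ is trivial. Put
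$$u=\frac{c}{\sum_j(t_j+t_j^{-1})},\qquad \rho(\tau)=v_\tau(u)=v(c)+\max_j|\tau_j|.$$
Every $h\in K(t)^*$ satisfies $|v_\tau(h)|\le C_h\,\rho(\tau)$ for a constant $C_h$. Apply this to the Taylor coefficients of the $f_l$ and $g_l$ at the $\alpha_i$. We obtain a constant $M$ with the following property. Suppose $\rho(\tau)>0$, and all entries of $\beta-\alpha_i$ have value at least $M\rho(\tau)$ in some valued extension of $(K(t),v_\tau)$. Then $f_l(\beta)$ and $g_l(\beta)$ have the same values as $f_l(\alpha_i)$ and $g_l(\alpha_i)$.

For a new variable $z$ and a positive integer $B$, set
$$\lambda_j=u^{Bj^2}z^j,\qquad \alpha=\frac{\sum_j\lambda_j\alpha_j}{\sum_j\lambda_j}.$$
Given $i$ and $\tau$ with $\rho(\tau)>0$, give $z$ the weight $-2Bi\rho(\tau)$. Then $\lambda_j/\lambda_i$ has value $B(j-i)^2\rho(\tau)$. So the entries of $\alpha-\alpha_i$ have value at least $(B-C)\rho(\tau)$, where $C$ depends only on the $\alpha_j$.

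For $B\ge M+C$, it follows that $\alpha$ maps to $U$ and that $v_\tau(\varphi\circ\alpha_i)\in I(\varphi\circ\alpha)$. The case $\rho(\tau)=0$ occurs only for trivial $v$ and $\tau=0$. It gives the point $0$, which then lies in every image. ∎

The reparameterisations in [DF] are required to be dominant. To arrange this, replace $\alpha$ by $\alpha+(y_1,\dots,y_m)$ with new variables $y_i$. Giving these large weights shows that the image can only grow.

**Corollary 4.** A tropically unirational variety of dimension $d$ admits a tropically surjective map from $T^{d+1}$.

*Proof.* Let $\varphi:T^m\dashrightarrow X$ be tropically surjective. Then $\operatorname{Trop}(\varphi)$ has a piecewise affine section, not necessarily continuous. So there are finitely many affine maps $A_j:\mathbb R^d\to\mathbb R^m$, with integral linear parts and constant terms in $\Gamma^m$, whose images together map onto $\operatorname{Trop}X$.

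Lift $A_j$ to a monomial map $\alpha_j=(c_it^{b_i})_i$. Choose the $c_i$ general among elements of the prescribed values, so that no leading terms cancel on substitution into the $f_l,g_l$. Then $\operatorname{Trop}(\varphi\circ\alpha_j)=\operatorname{Trop}(\varphi)\circ A_j$. Apply Lemma 3. ∎

The line $y=x+1$ needs two parameters [DF, §1], so $d+1$ cannot in general be replaced by $d$.

## 5. Proof of Theorem B

Keep the notation of §4. Multiplying $f_1$ and $g_1$ by the product of the coordinates, we may assume $U\subset T^m$. Let $\xi\in(\operatorname{Trop}X)(\Delta)$ have rank $e$, for any $\Delta$. We construct an $e$-dimensional polyhedral chart containing $\xi$.

**Step 1: lifting.** Give $K(t_1,\dots,t_e)$ the monomial valuation whose weights are $e$ coordinates of $\xi$ independent modulo $\Gamma$. Let $(\Omega,w)$ be its algebraic closure. By (F2), there is $a\in U(\Omega)$ with $w(\varphi(a))=\xi$. (If $\Omega$ is trivially valued, then $\xi=0$ and any $a$ works.)

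The field $L=K(a)$ has transcendence degree $e$, and $w$ is full on it. Choose $s_1,\dots,s_e\in L$ whose values $\sigma=w(s)$ form a basis of $wL/\Gamma$, and put $F=K(s)$. Then $w|_F=v_\sigma$, and $L\subset F^h$ by (F4). Write
$$\varphi_i(a)=c_is^{b_i}u_i,\qquad c_i\in K^*,\quad w(u_i)=0.$$
Define $A(\tau)=(v(c_i)+b_i\cdot\tau)_i$. Since $A(\sigma)=\xi$ has rank $e$, the map $A$ is injective.

**Step 2: the polyhedron.** Let $(\mathcal O,\mathfrak m)$ be the valuation ring of $F$. Its henselisation is a directed union of rings $\mathcal O[y]_{(\mathfrak m,y)}$. Here $w(y)>0$, and $y$ is a root of a monic $P\in\mathcal O[Y]$ with $P(0)\in\mathfrak m$ and $P'(0)\in\mathcal O^*$ [R, Chapters V and VIII]. Since $\mathcal O$ is integrally closed, we may take $P$ to be the minimal polynomial of $y$.

Choose $y$ so that
$$a=R(y),\qquad u_i=G_i(y)/H_i(y),$$
with $R\in F[Y]^m$, $G_i,H_i\in\mathcal O[Y]$ and $G_i(0),H_i(0)\in\mathcal O^*$. Then there are $B_i,D_i,E_i\in F[Y]$ with
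$$f_i(R)H_i=c_is^{b_i}G_i\,g_i(R)+B_iP,\qquad g_i(R)D_i=1+E_iP.\tag{1}$$

Consider these conditions on $\tau$:

- all coefficients of $P,G_i,H_i$ have $v_\tau\ge0$;
- $P'(0),G_i(0),H_i(0)$ have $v_\tau=0$;
- $v_\tau(P(0))>0$.

They define a polyhedral set containing $\sigma$. Since $\sigma$ has rank $e$, this set contains an open polyhedron $Q\subset\mathbb R^e$ with $\sigma\in Q(\Delta)$.

**Step 3: Newton iteration.** Define elements of $F$ by $y_0=0$ and $y_{j+1}=y_j-P(y_j)/P'(y_j)$. This sequence does not depend on $\tau$. For every real $\tau\in Q$, Taylor's formula gives inductively
$$v_\tau(y_j)>0,\qquad v_\tau(P'(y_j))=0,\qquad v_\tau(P(y_j))\ge2^jv_\tau(P(0)).$$
In particular, $G_i(y_j)$ and $H_i(y_j)$ have value zero.

Let $C\subset Q$ be compact. Choose $M>0$ such that, on $C$, all coordinates of $A$ are at most $M$ and all coefficients of $B_i,D_i,E_i$ have value at least $-M$. Choose $j$ with $v_\tau(P(y_j))>3M$ on $C$, and put $\alpha=R(y_j)\in K(s)^m$.

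Substitute $Y=y_j$ in (1), and let $\tau\in C$. The second identity gives $v_\tau(g_i(\alpha))\le M$. On the right of the first identity, the first term therefore has value at most $2M$, while the second has value greater than $2M$. Hence
$$v_\tau(f_i(\alpha))=A_i(\tau)+v_\tau(g_i(\alpha)).$$
Thus $\alpha$ maps to $U$, and $\operatorname{Trop}(\varphi\circ\alpha)=A$ on $C$. So $A(Q)$ is a chart, and $\xi\in A(Q)(\Delta)$.

**Step 4: conclusion.** By (F1), finitely many charts cover $\operatorname{Trop}X$. This proves part (1).

In this finite cover, let $S$ be the union of the closures of the charts of dimension less than $d$ and the relative boundaries of the others. A compact subset of $\operatorname{Trop}X\setminus S$ meets each chart in a compact set. It is therefore covered by finitely many $I(\varphi\circ\alpha_i)$ with $\alpha_i:T^d\dashrightarrow U$. Lemma 3 gives part (2). ∎

## 6. The criterion

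In higher rank a field need not be dense in its henselisation. We therefore approximate one rank at a time, and this is where the strata enter.

**Proposition 5.** Let $w$ be a full valuation on a function field $L/K$ of transcendence degree $d\geq 0$, with all strata retract rational. Let $\mathcal S\subset L^*$ be finite. Then there are a $K$-embedding $\iota:L\to K(t_1,\dots,t_d)$ and $\tau\in(wL)^d$ such that $v_\tau(\iota h)=w(h)$ for all $h\in\mathcal S$.

*Proof.* We induct on the number of convex subgroups of $wL$, which is finite, allowing the base field to vary. If $d=0$, then $L=K$ and there is nothing to prove. Otherwise, enlarge $\mathcal S$ to contain $d$ elements with values independent modulo $\Gamma$. Let $H$ be the largest proper convex subgroup, so that $w_H$ has rank one. Put $e=\operatorname{trdeg}L_H/K_H$.

*The weights.* Choose $s_{e+1},\dots,s_d\in L$ whose values form a basis of $w_HL/w_HK$. Write each $h\in\mathcal S$ as $c_hs^{b_h}u_h$, with $c_h\in K^*$ and $w_H(u_h)=0$.

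The induced valuation on $L_H/K_H$ is full, has value group $H$, and its strata are strata of $w$. By induction there are $\bar\iota:L_H\to K_H(t_1,\dots,t_e)$ and weights $\tau_1,\dots,\tau_e\in H$ for which each $\bar\iota(\bar u_h)$ has monomial value $w(u_h)$.

Set $\tau_j=w(s_j)$ for $j>e$. Let $v'$ be the coarsening by $H$ of $v_\tau$ on $F=K(t_1,\dots,t_d)$. It has rank one and residue field $K_H(t_1,\dots,t_e)$. On this residue field, $v_\tau$ induces the monomial valuation just chosen. The completion $\hat F$ for $v'$ is henselian.

*An embedding in $\hat F$.* Let $y_1,\dots,y_e\in L$ lift a separating transcendence basis of $L_H/K_H$. Send $s_j$ to $t_j$, and send $y_i$ to any lift of $\bar\iota(\bar y_i)$. On both sides the values of the former are independent and the residues of the latter are algebraically independent. So this defines a valued embedding $(K(s,y),w_H)\to(\hat F,v')$. It extends to $K(s,y)^h$.

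By (F4), $L^h$ is obtained from $K(s,y)^h$ by adjoining a root of a monic lift of the separable minimal polynomial of a generator of $L_H/K_H(\bar y)$. Hensel's lemma therefore extends the embedding to $L^h$, inducing $\bar\iota$ on residue fields. Let $\jmath:L\to\hat F$ be its restriction.

*Approximation.* Choose an affine model $V$ of $L$ that is a retract of an open set $W\subset\mathbb A^m$. Shrinking both, assume that the elements of $\mathcal S$ are units on $V$. Since $W(F)$ is dense in $W(\hat F)$, the set $V(F)$ is dense in $V(\hat F)$. So there is $a\in V(F)$ with $v'(h(a)/\jmath(h)-1)>0$ for all $h\in\mathcal S$.

Then $h(a)/(c_ht^{b_h})$ is a $v'$-unit with residue $\bar\iota(\bar u_h)$. Hence
$$v_\tau(h(a))=v(c_h)+w(s^{b_h})+w(u_h)=w(h).$$
Since $d$ of these values are independent modulo $\Gamma$, the point $a$ is generic on $V$. It defines $\iota$. ∎

*Proof of Theorem C.* By (F2), the points in question are exactly the rank $d$ points $\xi$ of the sets $(\operatorname{Trop}X)(\Delta)$.

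(1) Write $\xi=v_\tau(\varphi)$ with $\varphi$ tropically surjective. The restriction $w$ of $v_\tau$ to $K(X)$ is full and attains $\xi$. Every coarsening of $w$ is the restriction of a coarsening of $v_\tau$. By (F3), all strata of $w$ are unirational.

(2) The stratum $K(X)/K$ is retract rational. Choose $\varphi:\mathbb A^m\dashrightarrow X$ with a rational section $\psi$, such that $\varphi$ is regular at the generic point of $\psi(X)$. Write the components of $\varphi$ in lowest terms. Then $\psi$ maps generically into the set $U$ of §4.

Apply Proposition 5 with $\mathcal S=\{x_1,\dots,x_n\}$. Each $\xi$ then lies in $I(\beta)(\Delta)$ for a dominant $\beta:T^d\dashrightarrow X$. By (F1), finitely many $I(\beta_i)$ cover $\operatorname{Trop}X$. Apply Lemma 3 to $\alpha_i=\psi\circ\beta_i$.

(3) Unirational curves are rational by Lüroth's theorem. Unirational surfaces in characteristic zero are rational by Castelnuovo's theorem. If $v$ is trivial, every stratum other than $K(X)/K$ has transcendence degree less than $d$. So in the listed cases, the conditions in (1) and (2) coincide. ∎

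### A geometric form

Suppose $v$ is trivial. Let $Y$ be a smooth proper model of $K(X)$, with a simple normal crossings divisor $\bigcup D_i$ containing all zeros and poles of the coordinates. Put $\nu_i=\operatorname{ord}_{D_i}(x)\in\mathbb Z^n$.

A *corner* is a point $q$ lying on $d$ components whose vectors $\nu_i$ are linearly independent. These vectors span a cone $\sigma_q$. To its face indexed by $J$, attach the component $Y_J$ of $\bigcap_{i\in J}D_i$ through $q$, with $Y_\emptyset=Y$. Let $\sigma_q^{\rm u}$ be the union of the relative interiors of the faces with $Y_J$ unirational. Define $\sigma_q^{\rm r}$ in the same way using retract rationality.

**Corollary 6.** If $X$ is tropically unirational, then $\operatorname{Trop}X$ is covered by finitely many closed rational polyhedral cones, each contained in some $\sigma_q^{\rm u}$. The converse holds with $\sigma_q^{\rm r}$ in place of $\sigma_q^{\rm u}$. The two conditions coincide for rational surfaces, and for rational threefolds in characteristic zero.

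*Proof.* Suppose $w(x)$ has rank $d$. Let $z_i$ be local equations of the components through the centre of $w$, and put $\lambda_i=w(z_i)>0$. Then $w(x)=\sum\lambda_i\nu_i$. So the centre is a corner $q$, and the $\lambda_i$ are rationally independent. Conversely, any such $q$ and $\lambda$ arise from a valuation, by expansion in $K[[z_1,\dots,z_d]]$.

For a convex subgroup $H$, put $J=\{i:\lambda_i\notin H\}$. We claim that $L_H$ is purely transcendental over $K(Y_J)$.

The $z_i$ with $i\notin J$ have algebraically independent residues, because their values are independent. So $w_H$ is centred at the generic point of $Y_J$. Take a basis of the group of Laurent monomials in $(z_i)_{i\in J}$ of $w_H$-value zero. Its residues are algebraically independent over $K(Y_J)$, again by independence of the $\lambda_i$. Every nonzero element of the regular local ring $\mathcal O_{Y,Y_J}$ is a finite sum of distinct monomials in $(z_i)_{i\in J}$ with unit coefficients. The terms of least value cannot cancel, so these residues generate $L_H$ over $K(Y_J)$. This proves the claim.

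*Necessity.* Given $\xi$ of rank $d$, take $w$ from Theorem C(1), and order $\lambda_1>\dots>\lambda_d$. Choose an integer $N$ such that $\lambda_i\le N\lambda_{i+1}$ whenever $\lambda_i$ and $\lambda_{i+1}$ are archimedean equivalent. Consider the closed cone
$$\Big\{\sum\mu_i\nu_i:\ \mu_1\ge\dots\ge\mu_d\ge0,\ \ \mu_i\le N\mu_{i+1}\text{ for those }i\Big\}.$$
It contains $\xi$. The support of each such $\mu$ is the set $J$ of some convex subgroup. By the claim, the cone lies in $\sigma_q^{\rm u}$. Now apply (F1).

*Sufficiency.* Let $\xi=\sum\lambda_i\nu_i$ have rank $d$ and lie in $C(\Delta)$, for a closed cone $C\subset\sigma_q^{\rm r}$. Let $w$ be the associated valuation, and $H$ a convex subgroup. The weak inequalities defining $C$ survive reduction modulo the convex hull of $H$. By transfer, $C$ meets the relative interior of the face $J$. So $Y_J$, and hence $L_H$, is retract rational. Apply Theorem C(2).

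The last assertion follows from the theorems of Lüroth and Castelnuovo. ∎

## 7. Proof of Theorem D

Coordinate projections map $G(r,N)$ dominantly to $G(r,N-1)$ and $G(r-1,N-1)$. Duality identifies it with $G(N-r,N)$, and the case $r=2$ is in [DF]. So it suffices to prove that $G(3,8)$ is tropically unirational, and that $G(3,10)$ and $G(4,9)$ are not.

**Lemma 7.** Let $\operatorname{char}k=0$, and let $\chi_1,\dots,\chi_l$ be nontrivial characters of $T^d$. The subvariety of $T^{d+l}$ parameterised by $(t,\chi_1-1,\dots,\chi_l-1)$ is tropically unirational.

*Proof.* Let $w$ be a valuation on $K(t)$ for which the values of these coordinates have rank $d$. Let $M_0$ be the group of characters $\chi$ with $w(\chi-\zeta_\chi)>0$ for some root of unity $\zeta_\chi$. It is saturated, and $\zeta_\chi$ is unique and multiplicative in $\chi$.

On $M_0$ put $\ell(\chi)=w(\chi-\zeta_\chi)$. Then $\ell(\chi\chi')\ge\min(\ell(\chi),\ell(\chi'))$. Since $\operatorname{char}k=0$, also $\ell(\chi^j)=\ell(\chi)$ for $j\ne0$. So the sets $\{\ell\ge\gamma\}$ form a finite chain of saturated subgroups.

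Choose a basis $\psi_1,\dots,\psi_d$ of the character lattice adapted to this chain and to $M_0$. Put $s_i=\psi_i-\zeta_{\psi_i}$ if $\psi_i\in M_0$, and $s_i=\psi_i$ otherwise. Then $K(s)=K(t)$.

Each $w(\chi)$ is an integer combination of the $w(s_i)$. For $\chi\ne1$, the value $w(\chi-1)$ is $0$, or $w(\chi)$, or one of the $w(s_i)$. The rank assumption thus forces the $w(s_i)$ to be independent modulo $\Gamma$. So $w$ is monomial in $s$, and its strata are rational by (F3). Apply Theorem C(2). ∎

**The case $G(3,8)$.** We use the classical device of placing the points on a singular cubic; see [RSS] for tropical uses of its cuspidal version.

Eight general points of $\mathbb P^2$ are smooth points of an irreducible nodal cubic. Every such cubic is projectively equivalent to the one parameterised by $(t:t^2:1-t^3)$. Taking determinants shows that
$$p_{ijl}=u_iu_ju_l\,(t_j-t_i)(t_l-t_i)(t_l-t_j)(1-t_it_jt_l)$$
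defines a dominant map $T^{16}\dashrightarrow G(3,8)$. Up to sign, these expressions are monomials in the $u_i$, $t_i$, $t_j/t_i-1$ and $t_it_jt_l-1$. So Lemma 7 shows that $G(3,8)$ is tropically unirational.

**The cases $G(3,10)$ and $G(4,9)$.** Let $E$ be the elliptic curve $y^2-y=x^3-x^2$. It is the modular curve $X_1(11)$. Modular curves and K3 surfaces are known to occur as matroid realisation spaces [BR, Si]; we give the two examples we need explicitly. At the generic point of $E$, consider
$$
\begin{pmatrix}1&1&1&1&1&1&0\\ 1&x&x&1&y/x&y/x&y/x\\ 1&y&x&x&y&x&x\end{pmatrix},
\qquad
\begin{pmatrix}1&1&1&1&0\\ 1&x&x&1&y/x\\ 1&y&x&x&x\\ 1&1&1&x/y&1\end{pmatrix}.
$$
Let $B$ be either matrix. Let $Z$ be the set of points of the Grassmann cone with exactly the same vanishing Plücker coordinates as $(\mathrm{Id}\mid B)$. Up to a scalar, a point of $Z$ is represented by $(\mathrm{Id}\mid B')$, where $B'$ has the same vanishing minors as $B$, of all sizes.

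Scale rows and columns so that the first column of $B'$ is all ones and the second begins $(1,x',y')$. This determines $x'$ and $y'$. The zero entry and the vanishing $2\times2$ minors then determine each column in turn, up to scale. In the table, $ij{:}c$ means that rows $i,j$ of the column are proportional to rows $i,j$ of column $c$.

| Column | First matrix | Second matrix |
|---|---|---|
| 2 | | 14:1 |
| 3 | 12:2, 23:1 | 12:2, 23:1, 14:1 |
| 4 | 12:1, 13:3 | 12:1, 13:3, 34:2 |
| 5 | 13:2, 23:4 | 24:4, 34:3 |
| 6 | 12:5, 13:3 | |
| 7 | 23:6 | |

Thus $B'=B(x',y')$ up to scaling. The minor on the first three rows and the first, second and last columns equals
$$x'(x'-1)-y'(y'-1)/x'.$$
It must vanish, so $(x',y')\in E$. Conversely, all but finitely many points of $E$ give points of $Z$.

So $Z$ is swept out by a torus acting on a dense open subset of $E$. It is irreducible and dominates $E$, and hence is not unirational. By Proposition 2, neither $G(3,10)$ nor $G(4,9)$ is tropically unirational. ∎
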